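\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fm}{\mathfrak m}
\newcommand{\env}{\rightsquigarrow}
\newcommand{\mean}{\operatorname{mean}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

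\title[Uniform Bending Immunity of Valley-Hall Interfaces]{Absence of Corner Modes and Uniform Bending Immunity of Valley-Hall Interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An inversion-breaking perturbation of size $\delta$ opens a gap in a honeycomb medium, and the interface between two opposite perturbations guides waves. Ammari and Qiu proved that two interface modes survive a bend of $\frac{2\pi}{3}$ outside a finite set of frequencies, at which corner-localized modes may occur. We prove that for small $\delta$ there is no exceptional frequency and no corner-localized mode. This holds on any fixed central fraction of the gap, for a dense set of angles, and for any number $N$ of well-separated bends. At every such frequency the reflection amplitude is at most $CN\delta^2$, which is optimal in $N$ and $\delta$. The main step is to show that the Dirac operator whose mass changes sign across the boundary of a sector has no eigenvalue in its bulk gap.
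\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A honeycomb photonic crystal has two inequivalent Dirac points, called valleys. A perturbation of size $\delta$ that breaks inversion symmetry opens a gap of width comparable to $\delta$. If the media with perturbations $+\delta$ and $-\delta$ meet along a zigzag line, that line carries one wave in each direction, one from each valley. The structure is reciprocal, so no index forbids backscattering. Even so, these waves are observed to turn sharp corners with very little reflection.

A theory of this \textbf{bending immunity} should count the modes of the bent interface, decide whether a corner can trap a wave, and estimate the reflection. The last two questions are linked, since a nearly trapped wave can produce a narrow resonance with strong reflection.

\subsection{Summary of Results}

Let $\cI$ be a fixed central fraction of the bulk gap, as close to the whole gap as we wish. Consider an interface whose sides have zigzag-type directions and are joined by $N$ bends, at least $L/\delta$ apart for a large constant $L$. Theorem \ref{thm_main} shows that, for $\delta$ below a threshold independent of $N$ and for \textbf{every} frequency in $\cI$:
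\begin{itemize}
\item[(i)] there are exactly two linearly independent interface modes;
\item[(ii)] there is no corner-localized mode;
\item[(iii)] the scattering matrix is unitary;
\item[(iv)] the reflection amplitude is at most $CN\delta^2$.
\end{itemize}
The bound in (iv) is optimal within this class of interfaces (Proposition \ref{prop_sharp}). We use no mirror symmetry and no hypothesis on the dispersion curve of the straight interface.

\subsection{Relation to Previous Results}

Modes of straight interfaces were constructed in \cite{FLW,LWZ,DW} for slowly varying domain walls and in \cite{LLQZ,LLZ} for sharp interfaces. The closest work to ours is that of Ammari and Qiu \cite[Theorem 2.8]{AQ}. For one bend of $\frac{2\pi}{3}$ they prove (i)--(iii) outside a finite exceptional set, and they show that corner modes have finite multiplicity on that set. They assume that the interface band has nonzero slope and stays isolated over the whole Brillouin zone. They do not estimate the reflection, and they leave other angles and multiple bends open.

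For the effective Dirac operator, Drouot \cite{D} proves perfect transmission through a bend of any angle outside a locally finite set of energies, and asks whether this persists in the setting of \cite{AQ}. See also \cite{CB} for straight walls. The Dirac model has a single valley, and hence no channel for reflection. Theorem \ref{thm_main} gives a quantitative answer for the crystal. Numerical studies of bends include \cite{TBCC,Hu}.

Several of our tools are borrowed. Laplace transforms along rays and their functional equations belong to the Sommerfeld--Malyuzhinets and Kontorovich--Lebedev methods \cite{NAA}, which Lyalinov \cite{Ly} applied to singular potentials on the sides of an angle. Our compactness argument follows the strategy of Avellaneda and Lin \cite{AL}, with Bloch envelopes as in \cite{AP,FLW,DW}. Valley currents defined through a function of the quasi-momentum are used in physics \cite{Kaz}. Flux forms and duality in weighted spaces are classical for waveguides \cite{NP,FJ}. To our knowledge, the positivity identity \eqref{eq_positive} and the resulting coercivity of the valley flux are new.

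\subsection{Outline of Paper}

Section \ref{sec_main} states the results. Section \ref{sec_structure} reduces the main theorem to four propositions, and Section \ref{sec_discussion} describes what remains open. Section \ref{sec_dirac} treats the Dirac operator. Sections \ref{sec_green} and \ref{sec_limit} relate the crystal to it. The four propositions are proved in Sections \ref{sec_valley} and \ref{sec_straight}, and optimality in the appendix.

\subsection{Notation}

\begin{itemize}
\item $\Lambda=\mathbb Ze_1\oplus\mathbb Ze_2$ with $e_1=(1,0)$ and $e_2=(-\frac12,\frac{\sqrt3}2)$. Its reciprocal lattice is $\Lambda^*$, and $K=\frac{2\pi}3(1,\sqrt3)$. The rotation by $\frac{2\pi}3$ is $R$.
\item $T_nu=u(\cdot+n)$. For a trigonometric polynomial $P(k)=\sum_{n\in\Lambda}c_ne^{ik\cdot n}$ we put $P(T)=\sum c_nT_n$.
\item $[u]_x=\|u\|_{H^1(B(x,1))}$ and $[f]'_x=\|f\|_{H^{-1}(B(x,1))}$. For a function $W>0$,
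\[
\|u\|_W=\sup_x\frac{[u]_x}{W(x)},\qquad \|f\|'_W=\sup_x\frac{[f]'_x}{W(x)} .
\]
If $W=1$ we write $\|u\|_{\rm ul}$. Solutions are weak solutions in $H^1_{loc}(\R^2)$.
\item $\langle x\rangle=1+|x|$. The dot product is bilinear, $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices, and $\sigma=(\sigma_1,\sigma_2)$.
\item Constants $c,C>0$ depend only on the data $a,b,c_0,M$ introduced below. Constants $C_*$, and those implied in estimates as $|x|\to\infty$, may also depend on $\delta$, $L$, $\lambda$, the interface and the solution considered.
\end{itemize}

\section{Setup and Main Results}\label{sec_main}

Let $\cL^a=-\nabla\cdot a\nabla$ and $\cL^\pm=-\nabla\cdot(a\pm\delta b)\nabla$, where $\delta>0$ is small. The following hypotheses are part of those of \cite{AQ}.

\begin{assumption}\label{as_coef}
The functions $a\in C^\infty(\R^2)$ and $b\in L^\infty(\R^2)$ are real, $\Lambda$-periodic and invariant under $R$. Moreover $a>0$, $a(-x)=a(x)$ and $b(-x)=-b(x)$.
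\end{assumption}

\begin{assumption}\label{as_dirac}
The number $\lambda_*$ is a Bloch eigenvalue of $\cL^a$ exactly at the quasi-momenta $k\in\pm K+\Lambda^*$. At $K$ it is double, with eigenfunctions $\Phi_1$ and $\Phi_2(x)=\overline{\Phi_1(-x)}$, where $\Phi_1\circ R=e^{2\pi i/3}\Phi_1$ and $\mean|\Phi_1|^2=1$. The two bands through it are $\lambda_*\pm\alpha_*|k-K|+O(|k-K|^2)$ with $\alpha_*>0$. Finally, $t_*:=\mean(b|\nabla\Phi_1|^2)\neq0$.
\end{assumption}

As in \cite{AQ}, we fix any $c_0\in(0,1)$ and work in the interval
\[
\cI=\{\lambda\in\R:\ |\lambda-\lambda_*|\le c_0|t_*|\delta\}.
\]
A vector $v=n_1e_1+n_2e_2\in\Lambda$ is of \emph{zigzag type} if $e^{iK\cdot v}\ne1$, that is, if $3\nmid n_1+n_2$. The directions of these vectors are dense.

\begin{definition}\label{def_adm}
Let $M,L\ge1$. An admissible interface with $N\geq1$ bends is a unit-speed Lipschitz curve $\gamma:\R\to\R^2$, with numbers $-\infty=s_0<s_1<\dots<s_N<s_{N+1}=\infty$, such that
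\begin{itemize}
\item[(i)] $|s-s'|\le M|\gamma(s)-\gamma(s')|$ for all $s,s'$;
\item[(ii)] for $0\le j\le N$, $\gamma'=v_j/|v_j|$ on $(s_j+M,s_{j+1}-M)$, where $v_j$ is of zigzag type and $|v_j|\le M$;
\item[(iii)] $s_{j+1}-s_j\ge L/\delta$ for all $j$.
\end{itemize}
\end{definition}

A bend may be a sharp corner, a rounded one, or a short cluster of corners. It may also be trivial, so straight lines are admissible. The bends through $\frac{2\pi}3$ and $\frac\pi3$ discussed in \cite{AQ} are admissible with $N=1$ and $M=2$. Let $m=1$ to the right of $\gamma$ and $m=-1$ to its left, and put
\[
\cL=-\nabla\cdot(a+\delta mb)\nabla,\qquad d(x)=\operatorname{dist}(x,\gamma(\R)),\qquad \eta=\delta/L .
\]

We call the two unbounded sides $j=0,N$ the \emph{legs}. Let $\mathcal C_N$ be the cone of points obtained from $\gamma(s_N+M+s)$, $s\ge0$, by a normal displacement of length at most $s/(2M)$. Define $\mathcal C_0$ likewise. Put $h(\gamma(s))=s$, and extend $h$ to each cone so that it is constant on normal segments. By (i), each cone meets neither the other cone nor the rest of the curve, and $h$ is $2M$-Lipschitz. Extend $h$ to a $2M$-Lipschitz function on $\R^2$; for a straight line, take $h$ affine. Comparison with a nearest point of the curve gives
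\begin{equation}\label{eq_geom}
|x-\gamma(s)|\le(1+2M)d(x)+|h(x)-s| .
\end{equation}
For $j=0,N$, fix a smooth cutoff $\chi_j$ supported in $\mathcal C_j$, with $\nabla\chi_j\to0$ at infinity, which equals $1$ outside a bounded set on the cone of half the width.

Define
\begin{align*}
\fq(u,w)&=\int(a+\delta mb)\nabla u\cdot\nabla\bar w-\lambda u\bar w,\\
\fj(u,w)&=-i(a+\delta mb)(\bar w\nabla u-u\nabla\bar w).
\end{align*}
For a real Lipschitz function $Z$ we have, whenever the integrals converge,
\begin{equation}\label{eq_green}
\fq(u,Zw)-\fq(Zu,w)=i\int\nabla Z\cdot\fj(u,w).
\end{equation}
Let $\zeta(y)=\min(1,\max(y,0))$ and $\zeta_s=\zeta(\delta(h-s))$. The \emph{energy flux} at position $s$ is
\[
\fa_s(u,w)=\delta\int\nabla\zeta_s\cdot\fj(u,w).
\]
For solutions that decay exponentially away from the interface, it is independent of $s$ by \eqref{eq_geom} and \eqref{eq_green}.

\begin{proposition}[Straight-interface modes]\label{prop_straight}
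Let the interface be a line directed by a zigzag-type vector $v$ with $|v|\le M$. For small $\delta$ and every $\lambda\in\cI$, the equation $\cL u=\lambda u$ has solutions $u_+$ and $u_-=\overline{u_+}$ such that
\[
T_vu_\pm=e^{\pm i\kappa}u_\pm,\quad [u_\pm]_x\le Ce^{-c\delta d(x)},\quad
\fa_s(u_\pm,u_\pm)=\pm1,\quad \fa_s(u_+,u_-)=0 .
\]
Here $\kappa\in\R$ lies within $C\delta$ of $K\cdot v$ or of $-K\cdot v$.
\end{proposition}

Results of this kind are known \cite{LLQZ,LLZ}. We include a proof because we need uniform bounds. We write $u^0_\pm$ and $u^N_\pm$ for the modes of the lines that contain the legs.

\begin{theorem}[Bent-interface modes]\label{thm_main}
Suppose that Assumptions \ref{as_coef} and \ref{as_dirac} hold, and fix $c_0\in(0,1)$ and $M\ge1$. There are $L,\delta_0,c,C>0$ such that the following holds for all $0<\delta<\delta_0$, every admissible interface with any number $N$ of bends, and every $\lambda\in\cI$.
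\begin{itemize}
\item[(i)] The solutions of $\cL u=\lambda u$ with $[u]_x=O(e^{\eta|x|})$ form a space of dimension two. Each has the form
\begin{equation}\label{eq_far}
u=\sum_{j=0,N}\chi_j\,(p_ju^j_++q_ju^j_-)+w,\qquad [w]_x=O(e^{-\eta|x|/2}).
\end{equation}
\item[(ii)] If $p_j=q_j=0$ on one of the legs, then $u=0$. In particular there is no corner-localized mode, and $\cL$ has no eigenvalue in $\cI$.
\item[(iii)] There is a basis $u_1,u_2$ whose amplitudes $(p_0,q_0,p_N,q_N)$ are $(1,r,t,0)$ and $(0,t,r',1)$. The scattering matrix $\left(\begin{smallmatrix}r&t\\t&r'\end{smallmatrix}\right)$ is unitary, and $t\ne0$.
\item[(iv)] We have
\[
|r|=|r'|\le CN\delta^2 .
\]
If $N\delta^2\le c$, then also $\|u_1\|_{\rm ul}+\|u_2\|_{\rm ul}\le C$.
\end{itemize}
\end{theorem}

\begin{remark}
For the bend of \cite{AQ}, the mirror symmetry exchanges $u_1$ and $u_2$ up to phases, so there are one even and one odd mode. Thus, for small $\delta$, \cite[Theorem 2.8]{AQ} holds with $\cI_0=\cI$, with empty exceptional set, and without \cite[Assumption 2.7]{AQ}. The phases $\beta^e,\beta^o$ in that theorem satisfy $|\beta^e+\beta^o|=2|r|\le C\delta^2$.
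\end{remark}

\begin{proposition}[Optimality]\label{prop_sharp}
Suppose in addition that $b$ is continuous and $M\ge3$. For small $\delta$, every $\lambda\in\cI$ and $1\le N\le c\delta^{-2}$, some admissible interface with $N$ bends has $|r|\ge cN\delta^2$.
\end{proposition}

Uniformity in the frequency rests on the next theorem, which involves no small parameter.

\begin{theorem}[No trapping by a Dirac corner]\label{thm_dirac}
Let $\fm=1$ on a sector of any opening in $(0,2\pi)$ and $\fm=-1$ on its complement. Let $\cD=-i\sigma\cdot\nabla+\fm\sigma_3$ and $E\in(-1,1)$. A bounded solution of $\cD\psi=E\psi$ that tends to zero at infinity along both boundary rays vanishes identically. In particular, $\cD$ has no eigenvalue in $(-1,1)$.
\end{theorem}

\section{Bending Immunity at Every Frequency: Main Structure of Proof}\label{sec_structure}

The energy flux of $pu_++qu_-$ is $|p|^2-|q|^2$. We construct a second flux, which is close to $|p|^2+|q|^2$. It is conserved up to $O(\delta^2)$ at each bend, and it controls the whole solution. From now on $L$ is large and $\delta$ is small, in terms of $a,b,c_0,M$ only.

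\subsection{Normalization}

Let $\fj^a$ be the current $\fj$ with $\delta=0$, and put $V_{jk}=\mean\fj^a(\Phi_k,\Phi_j)\in\C^2$. Rotation symmetry gives $V_{11}=V_{22}=0$ and shows that $V_{12}$ is a multiple of $(1,i)$ or of $(1,-i)$. The Hermitian matrix $\xi\cdot V$ gives the first-order splitting of $\lambda_*$ at $K+\xi$, so its eigenvalues are $\pm\alpha_*|\xi|$. After changing a phase and possibly exchanging $\Phi_1$ and $\Phi_2$, we have $V=\alpha_*\sigma$. The matrix $\mean(b\nabla\Phi_k\cdot\nabla\bar\Phi_j)$ is diagonal by rotation and traceless by inversion, so it equals $\pm t_*\sigma_3$.

We now divide $\cL$ by $\alpha_*$ and rescale $b$ and $\delta$. If necessary, we replace $b$ by $-b$ and reverse $\gamma$, which leaves $\cL$ unchanged. Hence we may assume that
\begin{equation}\label{eq_norm}
\mean\fj^a(\Phi_k,\Phi_j)=\sigma_{jk},\qquad \mean(b\nabla\Phi_k\cdot\nabla\bar\Phi_j)=(\sigma_3)_{jk}.
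\end{equation}
Then $\lambda=\lambda_*+\delta E$ with $|E|\le c_0$.

\subsection{The Valley Flux}

The odd polynomial $S(y)=\frac{35}{16}\int_0^y(1-z^2)^3dz$ satisfies $S(y)=1+O(|y-1|^4)$. For $v$ of zigzag type put
\[
P_v(k)=S\Big(\frac{\sin(k\cdot v)}{\sin(K\cdot v)}\Big).
\]
Then $P_v(k)=\pm1+O(|k\mp K|^4)$, and $P_v(T)$ involves only translations along $v$. Let $Z_j=\zeta(h-s_j)$ for $1\le j\le N$, and let $Z_0=1$, $Z_{N+1}=0$. The \emph{valley flux} is
\[
\fv_s(u,w)=\fa_s(\Theta u,w),\qquad \Theta u=\sum_{j=0}^N(Z_j-Z_{j+1})P_{v_j}(T)u .
\]
We call $W$ a \emph{slow weight} if $\log W$ is $\eta$-Lipschitz. In the next four propositions, $u$ and $u'$ solve $\cL u=\lambda u$ for an admissible interface, with $\lambda\in\cI$.

\begin{proposition}[Far field]\label{prop_far}
Every solution with $[u]_x=O(e^{\eta|x|})$ has the form \eqref{eq_far}. For two such solutions, as $s\to-\infty$ (with $j=0$) and as $s\to+\infty$ (with $j=N$),
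\[
\fa_s(u,u')\to p_j\overline{p_j'}-q_j\overline{q_j'},\qquad
\fv_s(u,u')\to\theta_j\big(p_j\overline{p_j'}+q_j\overline{q_j'}\big),
\]
where $\frac12\le\theta_j\le2$.
\end{proposition}

\begin{proposition}[Almost conservation]\label{prop_cons}
Let $W$ be a slow weight with $\|u\|_W,\|u'\|_W<\infty$. For $s'<s$,
\[
|\fv_s(u,u')-\fv_{s'}(u,u')|\le C\delta^2\|u\|_W\|u'\|_W\sum_{\substack{1\le j\le N\\ s_j\le s+2/\delta}}W(\gamma(s_j))^2 .
\]
\end{proposition}

\begin{proposition}[Coercivity]\label{prop_coer}
If $W$ is a slow weight and $\|u\|_W<\infty$, then
\[
\|u\|_W^2\le C\sup_s\frac{|\fv_s(u,u)|}{W(\gamma(s))^2}.
\]
\end{proposition}

\begin{proposition}[Existence]\label{prop_exist}
Suppose that zero is the only solution of the form \eqref{eq_far} with $p_0=q_0=0$. Then there are two linearly independent solutions with $[u]_x=O(e^{\eta|x|})$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm_main}}

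\emph{Step 1: absence of corner modes.} Let $u$ be a solution of the form \eqref{eq_far} with $p_0=q_0=0$. Take the slow weight
\[
W=\exp\big(\eta\max(h,s_1)/(2M)\big).
\]
Then $\|u\|_W<\infty$, and $\fv_{s'}(u,u)\to0$ as $s'\to-\infty$. Since $s_{j+1}-s_j\ge1/\eta$, the sum in Proposition \ref{prop_cons} is dominated by a geometric series and is at most $CW(\gamma(s))^2$, whatever $N$ is. Proposition \ref{prop_coer} gives $\|u\|_W^2\le C\delta^2\|u\|_W^2$. Hence $u=0$ for small $\delta$.

By Propositions \ref{prop_far} and \ref{prop_exist}, the map $u\mapsto(p_0,q_0)$ is therefore an isomorphism onto $\C^2$. This proves (i), and (ii) for $j=0$. An $L^2$ eigenfunction has zero amplitudes, so there is none.

\emph{Step 2: the scattering matrix.} The solution $\bar u$ has amplitudes $(\bar q_j,\bar p_j)$, and the energy flux is conserved. Therefore
\[
\begin{pmatrix}p_N\\q_N\end{pmatrix}=\begin{pmatrix}\alpha&\bar\beta\\ \beta&\bar\alpha\end{pmatrix}\begin{pmatrix}p_0\\q_0\end{pmatrix},\qquad|\alpha|^2-|\beta|^2=1 .
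\]
This matrix is invertible, which completes (ii). Statement (iii) follows with $t=1/\bar\alpha$, $r=-\beta/\bar\alpha$ and $r'=\bar\beta/\bar\alpha$.

\emph{Step 3: the reflection.} Take $W=1$ and $u=u_1$ or $u_2$. Propositions \ref{prop_far}--\ref{prop_coer} give
\[
\|u\|_{\rm ul}^2\le C+CN\delta^2\|u\|_{\rm ul}^2 .
\]
So $\|u\|_{\rm ul}\le C$ if $N\delta^2\le c$. The solution $\bar u_1$ has amplitudes $(\bar r,1,0,\bar t)$. Hence $\fv_s(u_1,\bar u_1)$ tends to $2\theta_0r$ at $-\infty$ and to $0$ at $+\infty$, and Proposition \ref{prop_cons} gives $|r|\le CN\delta^2$. If $N\delta^2>c$, this bound follows from $|r|\le1$. \qed

\section{Further Discussions}\label{sec_discussion}

The constants in Theorem \ref{thm_main} come from compactness and are not explicit. We do not control them as $c_0\to1$, so the immediate vicinity of the band edges is not covered. Proposition \ref{prop_sharp} concerns the whole class of admissible interfaces, and a particular corner may reflect less.

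The zigzag condition is what allows translations along a side to tell the valleys apart. We make no claim for armchair or irrational directions. The simulations in \cite{Hu} show strong reflection for some bends through odd multiples of $\frac\pi6$.

The separation of the bends ensures that at most one corner is visible on the scale $1/\delta$. We do not know which polygons with several vertices satisfy the conclusion of Theorem \ref{thm_dirac}. Closed circuits, also proposed in \cite{AQ}, are not treated here.

\section{The Dirac Operator on a Sector}\label{sec_dirac}

Let $\mu=\sqrt{1-E^2}$. By elliptic regularity, a bounded solution of $\cD\psi=E\psi$ is uniformly locally in $W^{1,p}$ for every $p<\infty$, and hence uniformly H\"older continuous. Likewise, an $L^2$ solution is bounded and tends to zero at infinity. In each sector we have $(-\Delta+\mu^2)\psi=0$, so a bounded solution decays exponentially in the distance to the boundary rays.

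\subsection{Proof of Theorem \ref{thm_dirac}}

The notation of this subsection is local. Put $z=\mu(X_1+iX_2)=re^{i\theta}$, $f=\psi_1$ and $g=-i\psi_2$. The equation becomes
\begin{equation}\label{eq_fg}
2\partial_{\bar z}f=-\rho g,\qquad 2\partial_zg=-\rho^{-1}f,\qquad \rho=(E+\fm)/\mu .
\end{equation}
After a rigid motion, $\rho=\rho_1>0$ for $0<\theta<\omega$ and $\rho=\rho_2<0$ for $\omega<\theta<2\pi$.

\emph{Step 1: transforms along rays.} Let $\cH(x,y)$ be the class of functions that are holomorphic for $x<\Re\beta<y$ and are $O(e^{-|\Im\beta|/2})$, locally uniformly in $\Re\beta$. Define
\begin{align*}
f_\theta(\beta)&=e^{i(\theta-\beta)/2}\int_0^\infty e^{-r\cos\beta}f(re^{i\theta})\,dr,\\
g_\theta(\beta)&=e^{-i(\theta-\beta)/2}\int_0^\infty e^{-r\cos\beta}g(re^{i\theta})\,dr .
\end{align*}
Since $\Re\cos\beta=\cos(\Re\beta)\cosh(\Im\beta)$, both belong to $\cH(-\frac\pi2,\frac\pi2)$. They change sign when $\theta$ increases by $2\pi$, and
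\begin{equation}\label{eq_even}
f_\theta(-\beta)=e^{i\beta}f_\theta(\beta),\qquad g_\theta(-\beta)=e^{-i\beta}g_\theta(\beta).
\end{equation}
By \eqref{eq_fg}, for every $\alpha\in\C$ the form
\[
e^{-(ze^{-i\alpha}+\bar ze^{i\alpha})/2}\big(e^{-i\alpha/2}f\,dz+\rho_ke^{i\alpha/2}g\,d\bar z\big)
\]
is closed in the $k$th sector. Its integral over the ray of angle $\theta$ is
\begin{equation}\label{eq_F}
F_k(\alpha)=(f_\theta+\rho_kg_\theta)(\alpha-\theta).
\end{equation}
By Stokes' theorem, this is the same for all rays of the closed sector with $|\Re\alpha-\theta|<\frac\pi2$. Thus $F_1\in\cH(-\frac\pi2,\omega+\frac\pi2)$ and $F_2\in\cH(\omega-\frac\pi2,2\pi+\frac\pi2)$.

\emph{Step 2: continuation.} We claim that $f_0,g_0,f_\omega,g_\omega\in\cH(-\frac{3\pi}2,\frac{3\pi}2)$. Suppose that they lie in $\cH(-w,w)$ with $\frac\pi2\le w<\frac{3\pi}2$. Then \eqref{eq_F} extends $F_1$ to $\cH(-w,\omega+w)$ and $F_2$ to $\cH(\omega-w,2\pi+w)$. By \eqref{eq_even} and \eqref{eq_F}, the values at $\beta$ satisfy
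\begin{align*}
f_0+\rho_1g_0&=F_1(\beta),& e^{i\beta}f_0+\rho_2e^{-i\beta}g_0&=-F_2(2\pi-\beta),\\
f_\omega+\rho_2g_\omega&=F_2(\omega+\beta),& e^{i\beta}f_\omega+\rho_1e^{-i\beta}g_\omega&=F_1(\omega-\beta).
\end{align*}
The right sides lie in $\cH(0,w')$, where $w'=\min(w+\omega,\,w+2\pi-\omega,\,\frac{3\pi}2)$. The determinants of the two systems are $\rho_2e^{-i\beta}-\rho_1e^{i\beta}$ and $\rho_1e^{-i\beta}-\rho_2e^{i\beta}$. They have size $e^{|\Im\beta|}$ for large $|\Im\beta|$. Since $\rho_1\rho_2<0$, each has exactly one zero $\beta_0$ with $0<\Re\beta_0<\frac{3\pi}2$. This zero is simple, and $\Re\beta_0=\frac\pi2$.

Cramer's rule therefore continues the four functions to $\Re\beta<w'$, with the required decay and with at most a simple pole at $\beta_0$. But $f$ and $g$ tend to zero along both rays, so the Laplace integrals are $o(1/\epsilon)$ at $\beta_0-\epsilon$ as $\epsilon\downarrow0$. Hence there is no pole. By \eqref{eq_even}, the four functions lie in $\cH(-w',w')$. Finitely many repetitions prove the claim.

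\emph{Step 3: orthogonality relations.} For $\theta\in\{0,\omega\}$ and $\nu\in\R$ put
\[
A_\theta(\nu)=\int_\R f_\theta(it)e^{-i\nu t}dt,\qquad B_\theta(\nu)=\int_\R g_\theta(it)e^{-i\nu t}dt .
\]
The functions $e^{i\beta/2}f_\theta$ and $e^{-i\beta/2}g_\theta$ are even, and hence $O(e^{-|\Im\beta|})$. It follows that
\[
A_\theta(\nu)=\tilde A_\theta(\nu+\tfrac i2),\qquad\overline{B_\theta(\nu)}=\tilde B_\theta(\nu+\tfrac i2),
\]
where $\tilde A_\theta$ and $\tilde B_\theta$ are even and holomorphic for $|\Im\nu|<1$. Moving the integration to $\Re\beta=\pm\frac{5\pi}4$ shows that they are $O(e^{-5\pi|\Re\nu|/4})$ for $|\Im\nu|\le\frac12$.

Let $H$ be odd, entire and $O(e^{2\pi|\Re\nu|})$. For $\theta,\theta'\in\{0,\omega\}$, a shift of contour gives
\[
\int_\R H(\nu+\tfrac i2)A_\theta\overline{B_{\theta'}}\,d\nu=\int_\R H\tilde A_\theta\tilde B_{\theta'}\,d\nu=0 .
\]
Put $\phi=\pi-\omega\in(-\pi,\pi)$, and take $H=\sinh(2\pi\nu)$ and $H=\sinh(\pi\nu)\cosh(\phi\nu)$. With $\mathbf A=(A_0,A_\omega)$ and $\mathbf B=(B_0,B_\omega)$, we obtain
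\begin{equation}\label{eq_orth}
\int_\R\cosh(\pi\nu)\,Q_\nu(\mathbf A,\overline{\mathbf B})\,d\nu=0,
\end{equation}
where $Q_\nu$ is the symmetric bilinear form
\begin{align*}
Q_\nu(\mathbf x,\mathbf x')={}&\sinh(\pi\nu)\big(e^{i\phi/2}x_1x_1'-e^{-i\phi/2}x_2x_2'\big)\\
&-\cosh\big(\phi\nu+\tfrac{i\phi}2\big)(x_1x_2'+x_2x_1').
\end{align*}

\emph{Step 4: positivity.} Move the integral of $F_k(\alpha)e^{-\nu\alpha}$ from $\Re\alpha=0$ to $\Re\alpha=\omega$ for $k=1$, and from $\Re\alpha=\omega$ to $\Re\alpha=2\pi$ for $k=2$. This shows that $\mathbf U_k:=\mathbf A+\rho_k\mathbf B$ is a multiple of the real vector $\mathbf n_k=(1,y_k)$, where
\[
y_1=e^{\omega\nu},\qquad y_2=-e^{(\omega-2\pi)\nu}.
\]
We have $y_1+y_2=2e^{-\phi\nu}\sinh(\pi\nu)$ and $y_1y_2=-e^{-2\phi\nu}$. Therefore $Q_\nu(\mathbf n_1,\mathbf n_2)=0$. The addition formula for $\cosh$ gives
\begin{align*}
\Re Q_\nu(\mathbf n_k,\mathbf n_k)&=\cos\tfrac\phi2\,\big[(1-y_k^2)\sinh(\pi\nu)-2y_k\cosh(\phi\nu)\big]\\
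&=(-1)^k\cos\tfrac\phi2\,\cosh(\pi\nu)\,|\mathbf n_k|^2 .
\end{align*}
Insert $(\rho_1-\rho_2)\mathbf A=\rho_1\mathbf U_2-\rho_2\mathbf U_1$ and $(\rho_1-\rho_2)\mathbf B=\mathbf U_1-\mathbf U_2$ into \eqref{eq_orth}, and take real parts. Since $\rho_2<0<\rho_1$, the result is
\begin{equation}\label{eq_positive}
\sin\frac\omega2\int_\R\cosh^2(\pi\nu)\big(|\rho_2|\,|\mathbf U_1|^2+|\rho_1|\,|\mathbf U_2|^2\big)\,d\nu=0 .
\end{equation}
Thus $\mathbf A=\mathbf B=0$. The Fourier and Laplace transforms are injective, so $\psi=0$ on both rays. The maximum principle for bounded solutions of $(-\Delta+\mu^2)\psi=0$ gives $\psi=0$ in both sectors. \qed

\subsection{Positivity of the Dirac Flux}

Orient the boundary of the sector so that $\fm=1$ on its right. Let $h_\infty$ be a Lipschitz extension of its arc length. For bounded solutions put
\[
\cF(\psi,\psi')=\int\nabla\big(\zeta(h_\infty-s)\big)\cdot(\psi'^{\,*}\sigma\psi)\,dX .
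\]
The field $\psi'^{\,*}\sigma\psi$ is divergence free. By the analogue of \eqref{eq_geom}, it decays exponentially on the set where two such cutoffs differ. So $\cF$ depends neither on $s$ nor on $h_\infty$.

\begin{lemma}\label{lem_line}
If the boundary is the line $\R e$, directed by $e=(\cos\vartheta,\sin\vartheta)$, then every bounded solution is a multiple of
\[
\psi^e(X)=2^{-1/2}\exp\big(iE\,X\cdot e-|X\cdot e^\perp|\big)\,(1,\exp(i\vartheta))^\top,
\]
and $\cF(\psi^e,\psi^e)=1$.
\end{lemma}

\begin{proof}
By rotation we may take $\vartheta=0$, so that $\fm=-\operatorname{sgn}X_2$. The functions $\varphi_\pm=\psi_1\pm\psi_2$ satisfy
\[
(\partial_2+\fm)\varphi_-=(E+i\partial_1)\varphi_+,\qquad(-\partial_2+\fm)\varphi_+=(E-i\partial_1)\varphi_- .
\]
Hence $(-\Delta+\mu^2-\partial_2\fm)\varphi_-=0$, where $-\partial_2\fm$ is a positive measure. Testing with $\exp(-\mu|X|)\bar\varphi_-$ gives $\varphi_-=0$. The two equations then determine $\varphi_+$ up to a constant. The flux is $\int_\R\exp(-2|y|)\,dy=1$.
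\end{proof}

\begin{corollary}\label{cor_flux}
For any sector, every nonzero bounded solution has $\cF(\psi,\psi)>0$.
\end{corollary}

\begin{proof}
Translate $\psi$ by a sequence of points that tends to infinity along one ray. A subsequence converges locally uniformly to a bounded solution for a line, which is $z\psi^e$ for some $z\in\C$. The flux passes to the limit by the uniform transverse decay, so $\cF(\psi,\psi)=|z|^2$. If this is zero, then all such limits vanish, on both rays. Theorem \ref{thm_dirac} then gives $\psi=0$.
\end{proof}

\section{Bulk Green Operator and Decay Estimates}\label{sec_green}

Let $\varrho(k)=\operatorname{dist}(k,\pm K+\Lambda^*)$. Let $\cL^a(k)$ and $\cL^\pm(k)$ be the Bloch operators on $\R^2/\Lambda$, with $k$ in a bounded set. As maps from $H^{-1}$ to $H^1$, for $\lambda\in\cI$,
\begin{equation}\label{eq_res}
\|(\cL^a(k)-\lambda_*)^{-1}\|\le\frac C{\varrho(k)},\qquad\|(\cL^\pm(k)-\lambda)^{-1}\|\le\frac C{\varrho(k)+\delta}.
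\end{equation}
The first bound follows from Assumption \ref{as_dirac}. It gives the second for $\varrho\ge C\delta$ by a Neumann series. For $\varrho\le C\delta$, perturbation theory and \eqref{eq_norm} show that the eigenvalues near $\lambda_*$ are $\lambda_*\pm(\varrho^2+\delta^2)^{1/2}+O(\delta^2)$, which suffices because $c_0<1$. In particular, $\cI$ lies in a gap of $\cL^\pm$.

\begin{lemma}\label{lem_kernel}
Let $P$ be a trigonometric polynomial with $P=O(\varrho^\ell)$, where $\ell\ge0$ is an integer. For compactly supported $f\in H^{-1}$,
\[
[P(T)(\cL^\pm-\lambda)^{-1}f]_x\le C_P\int G_\ell(x-y)[f]'_y\,dy,\qquad G_\ell(x)=\frac{e^{-c\delta|x|}}{\langle x\rangle^{1+\ell}} .
\]
\end{lemma}

\begin{proof}
By a partition of unity and periodicity, we may assume that $f$ has norm one and is supported in a fixed large ball $B$. Let $w_k$ be the $k$-quasi-periodic solution of $(\cL^\pm-\lambda)w_k=\sum_ne^{-ik\cdot n}T_nf$. For $n\in\Lambda$, the function $T_nP(T)(\cL^\pm-\lambda)^{-1}f$ is the average of $e^{ik\cdot n}P(k)w_k$ over $\R^2/\Lambda^*$.

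By \eqref{eq_res}, the map $k\mapsto P(k)w_k\in H^1(B)$ is holomorphic in the complex ball of radius $2c(\varrho(k)+\delta)$ about each real $k$, with norm at most $C_P(\varrho+\delta)^{\ell-1}$. This bound is uniformly integrable, which settles bounded $n$. For large $n$, shift $k$ by $ic\delta n/|n|$. We gain the factor $e^{-c\delta|n|}$ and are left with a symbol whose derivatives of order $j$ are $O((\varrho+\delta)^\ell\varrho^{-1-j})$.

Split this symbol smoothly at $\varrho\sim1/|n|$. Estimate the inner part directly, and integrate by parts $\ell+2$ times in the outer part. Each contributes $O(|n|^{-1-\ell}\langle\delta n\rangle^\ell)$. The last factor is absorbed by halving $c$.
\end{proof}

\begin{lemma}\label{lem_decay}
Let $W$ be a slow weight and $(\cL-\lambda)u=\delta f$, with $\|u\|_W,\|f\|_W'<\infty$. For $P$ as above,
\begin{align}
[P(T)u]_x&\le C_P\delta\int G_\ell(x-y)\big(\mathbf 1_{|x-y|\ge d(x)-1}[u]_y+[f]'_y\big)\,dy,\label{eq_mean}\\
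[u]_x&\le CW(x)\big(e^{-c\delta d(x)}\|u\|_W+\|f\|_W'\big).\label{eq_decay}
\end{align}
If $f=0$ and $\ell=4$, then, with $\tilde W(x)=W(\gamma(h(x)))$,
\begin{equation}\label{eq_filter}
[u]_x\le C\|u\|_W\tilde W(x)e^{-c\delta d(x)},\qquad[P(T)u]_x\le C_P\|u\|_W\tilde W(x)\frac{\delta}{\langle d(x)\rangle^{3}} .
\end{equation}
\end{lemma}

\begin{proof}
Choose the sign so that $m=\pm1$ on $B(x,d(x))$, and write
\begin{equation}\label{eq_bulk}
(\cL^\pm-\lambda)u=\delta f+\delta\,\nabla\cdot\big((m\mp1)b\nabla u\big).
\end{equation}
Apply Lemma \ref{lem_kernel} after multiplying $u$ by a cutoff to a large ball. The commutator disappears as the radius tends to infinity, because $\eta$ is much smaller than $c\delta$. This gives \eqref{eq_mean}. The other bounds follow by integration, using $W(y)\le W(x)e^{\eta|x-y|}$ and, by \eqref{eq_geom}, $W(x)\le\tilde W(x)e^{C\eta d(x)}$.
\end{proof}

Together with \eqref{eq_geom}, these bounds make all flux integrals below converge, and they justify our uses of \eqref{eq_green}.

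\section{Passage to the Dirac Limit}\label{sec_limit}

We consider sequences along which $\delta\to0$ and all other objects may vary, and we omit the index. Write $\Phi=(\Phi_1,\Phi_2)$. For $\Psi=(\psi^+,\psi^-)\in H^1_{loc}(\R^2;\C^2)^2$ put
\[
J_\delta\Psi(x)=\Phi(x)\cdot\psi^+(\delta x)+\overline{\Phi(x)\cdot\psi^-(\delta x)} .
\]
We say that $u$ has \emph{envelope} $\Psi$, and write $u\env\Psi$, if $\delta\|u-J_\delta\Psi\|_{H^1(\delta^{-1}B)}\to0$ for every ball $B$.

The $\Phi_j$ are smooth and $3\Lambda$-periodic. A bounded periodic function of $X/\delta$ converges weak-$*$ to its mean. Terms that couple the two valleys have mean zero, since $2K\notin\Lambda^*$. Hence envelopes are unique, and $u\env\Psi$ implies
\begin{equation}\label{eq_envprop}
\delta^2\int_{\delta^{-1}B}|u|^2\to\int_B|\Psi|^2,\qquad T_nu\env e^{iK\cdot n}\Psi\quad(n\in\Lambda\text{ fixed}).
\end{equation}

\begin{lemma}\label{lem_env}
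Suppose that $(\lambda-\lambda_*)/\delta\to E$, that $m(\cdot/\delta)\to\fm$ almost everywhere, and that $(\cL-\lambda)u=\delta f$. Let $\varphi\in H^1_{loc}$. Suppose that, for every ball $B$, $\delta\|u\|_{H^1(\delta^{-1}B)}$ is bounded and $\delta\|f-J_\delta(\varphi,0)\|_{H^{-1}(\delta^{-1}B)}\to0$. Then a subsequence has an envelope, and
\[
(\cD-E)\psi^+=\varphi,\qquad(\cD-E)\psi^-=0 .
\]
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty$ be real, $w=\chi(\delta x)u$ and $F=(\cL^a-\lambda_*)w$. Then $\|w\|_{H^1}=O(1/\delta)$ and $\|F\|_{H^{-1}}=O(1)$. Write $w=\int e^{ik\cdot x}\hat w(k)\,dk$ with $\hat w(k)$ periodic, over a cell that has $\pm K$ in its interior. By \eqref{eq_res}, $\varrho(k)\|\hat w(k)\|_{H^1}\le C\|\hat F(k)\|_{H^{-1}}$.

For $k=K+\xi$ in a small fixed ball, decompose orthogonally
\[
\hat w(k)=e^{-iK\cdot x}\Phi\cdot z(\xi)+\hat w^\perp(k).
\]
The operator $\cL^a(K)-\lambda_*$ is invertible on the complement of its kernel, and it differs from $\cL^a(k)-\lambda_*$ by $O(|\xi|)$. So
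\[
|\xi||z(\xi)|+\|\hat w^\perp(k)\|_{H^1}\le C\|\hat F(k)\|_{H^{-1}} .
\]
Put $\psi^+_\delta(X)=\int e^{i\xi\cdot X/\delta}z(\xi)\,d\xi$, and define $\psi^-_\delta$ in the same way from $\bar w$. Plancherel's theorem gives
\[
\|\Psi_\delta\|_{H^1}+\|w-J_\delta\Psi_\delta\|_{H^1}=O(1).
\]
By Rellich's theorem, a subsequence of $\Psi_\delta$ converges in $L^2_{loc}$, and its limit is an envelope of $w$. A diagonal argument over $\chi$ gives an envelope of $u$.

Now test the equation with $\delta\chi(\delta x)\Phi_j$. By \eqref{eq_green} for $\cL^a-\lambda_*$,
\begin{align*}
&i\delta^2\int(\nabla\chi)(\delta x)\cdot\fj^a(u,\Phi_j)+\delta^2\int mb\nabla u\cdot\nabla\big(\chi(\delta x)\bar\Phi_j\big)\\
&\qquad-\delta(\lambda-\lambda_*)\int\chi(\delta x)u\bar\Phi_j=\delta^2\langle f,\chi(\delta x)\Phi_j\rangle .
\end{align*}
By \eqref{eq_norm}, the limit is
\[
\int i\nabla\chi\cdot\sigma\psi^++\chi(\fm\sigma_3-E)\psi^+=\int\chi\varphi .
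\]
The same argument for $\bar u$ gives the equation for $\psi^-$.
\end{proof}

\begin{lemma}\label{lem_blow}
Let $\delta\to0$ and $L\to\infty$. Suppose that the interfaces are admissible, $\lambda\in\cI$, the weights $W$ are slow, and
\[
(\cL-\lambda)u=\delta f,\qquad\|u\|_W=1,\qquad\|f\|_W'\to0 .
\]
After lattice translations, shifts of the arc length, multiplication of $u,f,W$ by common positive constants, and passage to a subsequence, the following hold.
\begin{itemize}
\item[(i)] $|\gamma(0)|\le1$, $W(\gamma(0))=1$ and $(\lambda-\lambda_*)/\delta\to E$.
\item[(ii)] Locally uniformly, $\delta\gamma(\cdot/\delta)$ converges to the boundary of a sector, possibly a half-plane, and $\delta h(\cdot/\delta)$ converges to an extension $h_\infty$ of its arc length.
\item[(iii)] $u\env\Psi\ne0$, where $\psi^\pm$ are bounded solutions of $\cD\psi=E\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
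Choose $y$ with $[u]_y\ge W(y)/2$. By \eqref{eq_decay}, $d(y)\le C/\delta$. Shift the arc length so that $h(y)=0$, and arrange (i). Then $|y|\le C/\delta$ by \eqref{eq_geom}.

The numbers $\delta s_j$ are $L$-separated, so at most one stays bounded. The Arzel\`a--Ascoli theorem gives (ii), since Definition \ref{def_adm}(i) passes to the limit and excludes a zero angle. Moreover, $m(\cdot/\delta)\to\fm$ almost everywhere. Since $W(\cdot/\delta)\to1$ locally uniformly, Lemma \ref{lem_env} applies with $\varphi=0$. By \eqref{eq_envprop}, $\int_B|\Psi|^2\le C|B|$ for every ball, so $\Psi$ is bounded.

Finally, use \eqref{eq_mean} at $y$ with $P=1$. Points at distance less than $\epsilon/\delta$ or more than $1/(\epsilon\delta)$ from $y$ contribute at most $C\epsilon$. Hence
\[
\frac12\le C\epsilon+\frac{C\delta^2}\epsilon\int_{|x-y|\le1/(\epsilon\delta)}[u]_x\,dx+o(1).
\]
If $\Psi=0$, the middle term tends to zero, which is impossible for small $\epsilon$.
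\end{proof}

\begin{lemma}\label{lem_fluxlim}
Assume (ii) of Lemma \ref{lem_blow}. Let $u\env\Psi$ and $\tilde u\env\tilde\Psi$, where $\psi^\pm$ and $\tilde\psi^\pm$ are bounded solutions of $\cD\psi=E\psi$. Suppose that $[u]_x[\tilde u]_x\le Ce^{-c\delta|x|}$ whenever $|h(x)|\le2/\delta$. Then
\[
\fa_0(u,\tilde u)\to\cF(\psi^+,\tilde\psi^+)-\overline{\cF(\psi^-,\tilde\psi^-)} .
\]
\end{lemma}

\begin{proof}
Put $Y_\delta(X)=\zeta(\delta h(X/\delta))$. These functions are uniformly Lipschitz and converge locally uniformly to $Y=\zeta(h_\infty)$. We have
\[
\fa_0(u,\tilde u)=\int\nabla Y_\delta(X)\cdot\fj(u,\tilde u)(X/\delta)\,dX,
\]
and the tails of this integral are uniformly small. Up to $o(1)$ in $L^1_{loc}$, the current is a sum of terms $\varphi(X)G(X/\delta)$. Here $\varphi\in L^1_{loc}$ is fixed, and $G$ is the current $\fj^a$ of two of the functions $\Phi_j,\bar\Phi_j$. So $G$ is bounded, periodic and divergence free. By approximation we may take $\varphi\in C_c^\infty$, and then, as in the div--curl lemma,
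\[
\int\varphi\nabla Y_\delta\cdot G(X/\delta)=-\int Y_\delta\nabla\varphi\cdot G(X/\delta)\to\int\varphi\nabla Y\cdot\mean G .
\]
Now use \eqref{eq_norm} and $\fj^a(\bar u,\bar w)=-\overline{\fj^a(u,w)}$.
\end{proof}

\section{Properties of the Valley Flux}\label{sec_valley}

\begin{proof}[Proof of Proposition \ref{prop_cons}]
Normalize $\|u\|_W=\|u'\|_W=1$. Put $x_j=\gamma(s_j)$, $w_j=P_{v_j}(T)u$ and $\varphi=(\zeta_s-\zeta_{s'})u'$. Since $u'$ is a solution, \eqref{eq_green} gives
\[
\fv_s(u,u')-\fv_{s'}(u,u')=-i\delta\,\fq(\Theta u,\varphi).
\]
A second use of \eqref{eq_green} gives
\begin{equation}\label{eq_split}
\fq(\Theta u,\varphi)=\sum_{j=0}^N\fq\big(w_j,(Z_j-Z_{j+1})\varphi\big)-i\sum_{j=1}^N\int\nabla Z_j\cdot\fj(w_j-w_{j-1},\varphi).
\end{equation}

Consider the first sum. The function $w_j$ is a combination of translates $T_nu$ with $n\in\mathbb Zv_j$ and $|n|\le7M$, and for a test function $\varphi'$ we have
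\[
\fq(T_nu,\varphi')=\delta\int(m-T_nm)\,b\,\nabla T_nu\cdot\nabla\bar\varphi' .
\]
For almost every $x$ with $m(x+n)\ne m(x)$, the segment $[x,x+n]$ meets the curve outside its $j$th straight side, because it is parallel to that side. On the support of $Z_j-Z_{j+1}$ we have $s_j\le h\le s_{j+1}+1$. Since $h$ is Lipschitz, such points $x$ of this support lie within distance $C$ of $x_j$ or $x_{j+1}$. So the first sum contributes at most $C\delta W(x_j)^2$ for the $j$th bend.

In the second sum, $P_{v_j}-P_{v_{j-1}}=O(\varrho^4)$. Near the support of $\nabla Z_j$ we have $|h-s_j|\le C$, and hence $\langle x-x_j\rangle\le C\langle d(x)\rangle$ by \eqref{eq_geom}. By \eqref{eq_filter}, the $j$th term is at most
\[
C\delta W(x_j)^2\int\langle x-x_j\rangle^{-3}dx\le C\delta W(x_j)^2 .
\]

All contributions of the $j$th bend come from the set $\{|h-s_j|\le C\}$. On this set $\varphi$ vanishes if $s_j>s+2/\delta$. This proves the proposition.
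\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_coer}]
If the claim fails, there is a sequence with $\delta\to0$, $L\to\infty$ and $\|u\|_W=1$, along which the supremum tends to zero. Apply Lemma \ref{lem_blow}. By \eqref{eq_envprop}, $P_v(T)u\env(\psi^+,-\psi^-)$ for each of the finitely many possible $v$. The functions $Z_j-Z_{j+1}$ form a partition of unity with bounded gradients and bounded overlap. So $\Theta u\env(\psi^+,-\psi^-)$ as well. Lemma \ref{lem_fluxlim} applies by \eqref{eq_geom} and \eqref{eq_filter}, and gives
\[
0=\lim\fv_0(u,u)=\cF(\psi^+,\psi^+)+\cF(\psi^-,\psi^-).
\]
Since $\Psi\ne0$, this contradicts Corollary \ref{cor_flux}.
\end{proof}

\section{Straight-Interface Modes and Far-field Asymptotics}\label{sec_straight}

\subsection{The Straight Interface}

\begin{proof}[Proof of Proposition \ref{prop_straight}]
Let $e=v/|v|$. After a lattice translation, the line passes within distance $1$ of the origin. Choose $c_0<c_1<c_2<1$. We use Sections \ref{sec_green} and \ref{sec_limit} on the larger interval $\cI_2$ defined by $c_2$. For $|\xi|\le c_1$ put $\kappa=K\cdot v+\delta|v|\xi$. Let $\cL_\xi$ be the self-adjoint realization of $\cL$ on functions with $T_vu=\exp(i\kappa)u$ that are square integrable on a period strip. By Weyl's criterion, its essential spectrum lies in the union of the spectra of $\cL^\pm$, and so misses $\cI_2$.

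Suppose that such functions have an envelope along a sequence with $\delta\to0$ and $\xi\to\xi_0$. By \eqref{eq_envprop} with $n=v$, and because $\exp(2iK\cdot v)\ne1$, we have $\psi^-=0$. Translating by $nv$, with $n\in3\mathbb Z$ and $\delta n|v|\to s$, gives
\begin{equation}\label{eq_qp}
\psi^+(X+se)=\exp(i\xi_0s)\,\psi^+(X).
\end{equation}

\emph{Step 1: $\cL_\xi$ has an eigenvalue in $\cI_2$.} Suppose that this fails along a sequence. Take $\lambda=\lambda_*+\delta\xi$, and solve $(\cL_\xi-\lambda)u=\delta J_\delta(\psi^e,0)$, with $E=\xi$ in the formula for $\psi^e$. The resolvent has norm at most $C/\delta$, so the $H^1$ norm of $u$ on a period strip is $O(\delta^{-1/2})$. Lemma \ref{lem_env} gives a solution of $(\cD-\xi_0)\psi^+=\psi^e$ that satisfies \eqref{eq_qp} and is square integrable transversally. The transverse profile of $\psi^e$ then lies in both the range and the kernel of a self-adjoint operator on $L^2(\R;\C^2)$. This is impossible.

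\emph{Step 2: location of the eigenvalues.} Let $u$ be an eigenfunction with eigenvalue $\lambda_*+\delta E\in\cI_2$ and $\|u\|_{\rm ul}=1$. By Lemmas \ref{lem_blow} and \ref{lem_line}, every sequence of these has, after translations, a subsequence with envelope $(z\psi^e,0)$, where $z\ne0$. Then $E-\xi\to0$ by \eqref{eq_qp}, and $\fa_0(u,u)\to|z|^2$ by Lemma \ref{lem_fluxlim}. Hence $E=\xi+o(1)$ and $\fa_0(u,u)\ge c$, uniformly as $\delta\to0$.

\emph{Step 3: conclusion.} By Steps 1 and 2, the lowest eigenvalue of $\cL_\xi$ in $\cI_2$ is a continuous function of $\xi\in[-c_1,c_1]$, and its range contains $\cI$. Let $u_+$ be an eigenfunction for $\lambda$ with unit flux. Its decay follows from \eqref{eq_decay}, and conjugation reverses the flux. The flux $\fa_s(u_+,u_-)$ is independent of $s$, but translation by $v$ multiplies it by $\exp(2i\kappa)\ne1$. So it vanishes.
\end{proof}

The proof also shows that, along any sequence of lines passing within distance $1$ of the origin, a subsequence satisfies
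\begin{equation}\label{eq_modeenv}
u_+\env(z\psi^e,0),\qquad u_-\env(0,z\psi^e),\qquad|z|=1 .
\end{equation}

\begin{lemma}\label{lem_lineest}
Let the interface be a line and $W$ a slow weight. If $(\cL-\lambda)w=\delta f$ and $\|w\|_W<\infty$, then
\[
\|w\|_W\le C\|f\|_W'+C\sup_s\frac{|\fa_s(w,u_+)|+|\fa_s(w,u_-)|}{W(\gamma(s))}.
\]
\end{lemma}

\begin{proof}
Otherwise, Lemmas \ref{lem_blow} and \ref{lem_line} give a sequence with $w\env(z_+\psi^e,z_-\psi^e)\ne0$ and $\fa_0(w,u_\pm)\to0$. But $|\fa_0(w,u_\pm)|\to|z_\pm|$ by \eqref{eq_modeenv} and Lemma \ref{lem_fluxlim}.
\end{proof}

\subsection{Far-field Asymptotics}

In the rest of this section, $\delta$ and the interface are fixed. We write $\cL^j$, $h^j$ and $\fa^j_s$ for the objects attached to the line that contains leg $j$. On $\mathcal C_j$ we have $\cL=\cL^j$ and $h=h^j$.

\begin{proof}[Proof of Proposition \ref{prop_far}]
Outside the two cones of half width we have $d(x)\ge c|x|-C_*$. So, for large $L$, \eqref{eq_decay} gives $[u]_x=O(e^{-2\eta|x|})$ there. The same bound holds for $\chi_ju_\pm^j$. Hence
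\[
(\cL^N-\lambda)(\chi_Nu)=\delta f,\qquad[f]_x'=O(e^{-2\eta|x|}).
\]
Also, $[\chi_Nu]_x=O(e^{\eta|h^N(x)|})$ by \eqref{eq_decay} and \eqref{eq_geom}.

By \eqref{eq_green}, the fluxes $\fa^N_s(\chi_Nu,u^N_\pm)$ are bounded, and they converge with error $O(e^{-\eta s})$ as $s\to+\infty$. Call the limits $p_N$ and $-q_N$. Then $w=\chi_Nu-p_Nu^N_+-q_Nu^N_-$ satisfies
\[
|\fa^N_s(w,u^N_\pm)|\le C_*e^{-\eta s}\qquad(s\in\R).
\]
Apply Lemma \ref{lem_lineest} with the slow weights $W_n=\exp(\eta|h^N-n|-\eta n)$. We have $\|w\|_{W_n}<\infty$ and $W_n\ge e^{-\eta h^N}$, so $\|w\|_{W_n}\le C_*$ uniformly in $n$. Letting $n\to\infty$ gives $[w]_x\le C_*e^{-\eta h^N(x)}$. On $\mathcal C_N$ we have $h^N\ge|x|/2-C_*$. The other leg is treated in the same way, and \eqref{eq_far} follows.

As $s\to\pm\infty$, only the modes on the corresponding leg contribute to the fluxes. Far along leg $j$ we have $\Theta=P_{v_j}(T)$, and
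\[
P_{v_j}(T)u^j_\pm=\pm\theta_ju^j_\pm,\qquad\theta_j=S\Big(\frac{\sin\kappa_j}{\sin(K\cdot v_j)}\Big)=1+O(\delta^4),
\]
where $\kappa_j=K\cdot v_j+O(\delta)$ is the quasi-momentum of $u_+^j$. Proposition \ref{prop_straight} now gives the two limits.
\end{proof}

\subsection{Existence of Two Modes}

\begin{proof}[Proof of Proposition \ref{prop_exist}]
Let $W=e^{-\eta|x|}$. We first show that all compactly supported $w\in H^1$ satisfy
\begin{equation}\label{eq_closed}
\|w\|_W\le C_*\|(\cL-\lambda)w\|_W',
\end{equation}
with $C_*$ independent of $w$. Suppose instead that $\|w_n\|_W=1$ and $\|(\cL-\lambda)w_n\|_W'\to0$. Any weak local limit is a decaying solution, so it vanishes by hypothesis. By Rellich's theorem and Caccioppoli's inequality, $w_n\to0$ in $H^1_{loc}$. Put $\chi=1-\chi_0-\chi_N$. The gradients of the cutoffs vanish at infinity, so $\cL-\lambda$ maps each of $\chi w_n$, $\chi_0w_n$ and $\chi_Nw_n$ to a sequence that tends to zero in $\|\cdot\|_W'$.

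On the support of $\chi$ we have $d(x)\to\infty$ as $|x|\to\infty$. So \eqref{eq_decay} and the local convergence give $\|\chi w_n\|_W\to0$. For $j=0,N$, the flux $\fa^j_s(\chi_jw_n,u^j_\pm)$ vanishes for large $|s|$. Use \eqref{eq_green} between $s$ and $+\infty$ if $s\ge0$, and between $-\infty$ and $s$ otherwise. This gives
\[
|\fa^j_s(\chi_jw_n,u^j_\pm)|\le C_*e^{-\eta|s|}\,\|(\cL-\lambda)(\chi_jw_n)\|_W' .
\]
By Lemma \ref{lem_lineest}, $\|\chi_jw_n\|_W\to0$. This contradicts $\|w_n\|_W=1$ and proves \eqref{eq_closed}.

Let $\mathcal Y$ be the Banach space with norm $\|\cdot\|_W'$. Let $\mathcal Y_0$ be the closure in $\mathcal Y$ of the set of all $(\cL-\lambda)w$ with $w\in H^1$ compactly supported. The distributions $f_\pm=(\cL-\lambda)(\chi_Nu^N_\pm)$ satisfy $[f_\pm]'_x=O(e^{-2\eta|x|})$, so they are limits in $\mathcal Y$ of compactly supported elements. They are linearly independent modulo $\mathcal Y_0$. Indeed, if $pf_++qf_-\in\mathcal Y_0$, then by \eqref{eq_closed} it equals $(\cL-\lambda)w$ with $\|w\|_W<\infty$. The solution $\chi_N(pu^N_++qu^N_-)-w$ has $p_0=q_0=0$, so it vanishes, and $p=q=0$.

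By the Hahn--Banach theorem, there are two bounded functionals on $\mathcal Y$ that vanish on $\mathcal Y_0$ and are dual to $f_+,f_-$. Their restrictions to compactly supported elements are linearly independent. These restrictions are represented by functions $u\in H^1_{loc}$ with $[u]_x=O(e^{\eta|x|})$, and vanishing on $\mathcal Y_0$ means that $\cL u=\lambda u$.
\end{proof}

\appendix
\section{Optimality of the Reflection Bound}

We prove Proposition \ref{prop_sharp}.

\emph{Step 1: convergence on the lattice scale.} Let $u$ be a sequence of solutions with $\|u\|_{\rm ul}\le C$ and with a continuous envelope $\Psi$. We claim that
\[
u\to u_*:=\Phi\cdot\psi^+(0)+\overline{\Phi\cdot\psi^-(0)}\qquad\text{in }H^1_{loc}.
\]
Fix a ball $B$ and a small $\epsilon>0$, and let $n\in3\Lambda$ with $|n|\le\epsilon/\delta$. Split the source in \eqref{eq_bulk} smoothly at radius $3\epsilon/\delta$. By Lemma \ref{lem_kernel} with $\ell=0$, the inner part contributes $O(\epsilon)$ to $\|u\|_{\rm ul}$. For the outer part, write $T_n-1$ as a sum of $O(|n|)$ translates of $\pm(T_{3e_i}-1)$ along the segment $[0,n]$, and use $\ell=1$. This gives
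\[
\|T_nu-u\|_{H^1(B)}=O(\epsilon\log(1/\epsilon)).
\]
On the other hand, the average of $\|T_nu-u_*\|_{H^1(B)}^2$ over these $n$ has upper limit $O(\sup_{|X|\le2\epsilon}|\Psi(X)-\Psi(0)|^2)$. Letting $\epsilon\to0$ proves the claim.

\emph{Step 2: choice of a scatterer.} For a unit vector $e\in\Lambda$ put $\Phi^e=\Phi\cdot\psi^e(0)$. We show that $b\nabla\Phi^e\cdot\nabla\Phi^e\not\equiv0$ for some $e$. The six vectors $\psi^e(0)$ are pairwise independent. So otherwise $\nabla\Phi_j\cdot\nabla\Phi_k=0$ for all $j,k$ on the nonempty open set $\{b\ne0\}$. By unique continuation and $\lambda_*>0$, this set contains a disc on which $\Phi_1$ and $\nabla\Phi_1$ do not vanish. There, $\Phi_1$ and $\Phi_2$ are both holomorphic or both antiholomorphic. In the first case the equation reads $2\partial_{\bar z}a\,\partial_z\Phi_j=-\lambda_*\Phi_j$, so $\Phi_2/\Phi_1$ is constant on the disc. This contradicts unique continuation. The second case is symmetric.

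Hence there are $e$ and a square $D$, of side at most $1$ and with one side parallel to $e$, such that
\[
I:=\int_Db\,\nabla\Phi^e\cdot\nabla\Phi^e\ne0 .
\]

\emph{Step 3: coherent reflection.} Take the line that contains this side, with its modes $u_\pm$, quasi-momentum $\kappa$ and flux $\fa_s$. By recurrence of rotations of the circle, there are integers $n_1<\dots<n_N$ with gaps at least $L/\delta$ and $|\exp(2i\kappa n_j)-1|\le\delta$. Let $\gamma$ follow the line, but go around the other three sides of each square $D_j=D+n_je$. This interface is admissible with $M=3$. It changes $m$ by the same constant $\pm2$ on each $D_j$.

Let $u=u_1$ be the solution of Theorem \ref{thm_main}, so that $\|u\|_{\rm ul}\le C$. Identity \eqref{eq_green} for the line gives
\[
|r|=2\delta^2\Big|\sum_{j=1}^N\int_{D_j}b\,\nabla u\cdot\nabla u_+\Big|,\qquad\sup_s|\fa_s(u-u_+,u_\pm)|\le CN\delta^2 .
\]
Consider any sequence with $N\delta^2\to0$ and any choice of the indices $j$. By Lemmas \ref{lem_env}, \ref{lem_line} and \ref{lem_fluxlim}, the second bound forces $T_{n_je}u$ and $T_{n_je}u_+$ to have the same envelope along a subsequence. Step 1 then gives $\max_j\|u-u_+\|_{H^1(D_j)}\to0$. Moreover,
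\[
\int_{D_j}b\nabla u_+\cdot\nabla u_+=\exp(2i\kappa n_j)\int_Db\nabla u_+\cdot\nabla u_+,
\]
and the modulus of the last integral tends to $|I|$ by Step 1 and \eqref{eq_modeenv}. Therefore $|r|/(N\delta^2)\to2|I|$. It follows that $|r|\ge|I|N\delta^2$ whenever $N\delta^2$ is small enough. \qed

\end{document}
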